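# The BHEP test of normality in high dimension: minimax smoothing, spectral calibration, and collapse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Baringhaus–Henze–Epps–Pulley (BHEP) test, with estimated mean and covariance, when the dimension $d$ grows with the sample size $n$. The critical scale of the smoothing parameter is $\beta\asymp d^{-1/4}$. At this scale, for $n\ge d^2$, the test attains the minimax detection rate $d^{k/2}/n$ against departures from normality of order $k$. Its classical weighted chi-square approximation is valid there when $d^2/n\to0$, and this condition is sharp. For fixed $\beta$ and for the Henze–Zirkler choice, the test collapses once $d\gg\log n$: it sees only the smallest Mahalanobis distance, and no affine normalization of the statistic has a nondegenerate limit.

## 1. Introduction

Let $X_1,\dots,X_n$ be i.i.d. in $\mathbb R^d$, with sample mean $\bar X$ and sample covariance $S$ (divisor $n$). Put $Y_j=S^{-1/2}(X_j-\bar X)$. For $\beta>0$ write
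$$b=\beta^2,\qquad b'=\frac b{1+b},\qquad a=(1+2b)^{d/2},\qquad g=\beta^2\sqrt d .$$
The BHEP statistic [1–3] is
$$T=\frac1n\sum_{i,j}e^{-b|Y_i-Y_j|^2/2}-\frac{2}{(1+b)^{d/2}}\sum_je^{-b'|Y_j|^2/2}+\frac na. \tag{1}$$
It is affine invariant. The *BHEP test* rejects normality when $T$ exceeds its exact null $(1-\alpha)$-quantile.

### 1.1 Previous results

For fixed $d$ and $\beta$, the null limit of $T$ is a weighted chi-square series $T_\infty$ (Henze and Zirkler [3]). Henze and Wagner [4] treated contiguous alternatives. Gkoumas, Papadatos and Trevezas [5] analysed the weights for $d=1$, and asked about calibration with varying $\beta$, local power, and higher dimensions. Ebner, Edelmann, Henze, Ouimet and Richards [6] then determined the weights for every $d$. Ebner and Henze [7] observed that convergence to $T_\infty$ can be slow in higher dimensions. Tenreiro [8] studied the choice of $\beta$. The commonly implemented choice is $\beta_{\rm HZ}=2^{-1/2}\{(2d+1)n/4\}^{1/(d+4)}$.

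All this theory is for fixed $d$. Ebner, Henze and Strieder [9, §7] ask whether normality statistics can be shifted and rescaled to have a nontrivial limit as $n,d\to\infty$.

There are related results for kernel tests without estimated standardization. Li and Yuan [10] prove minimax optimality in fixed dimension. Reddi et al. [11] show that power decays with dimension. Yan and Zhang [12] determine which moments are detected at the median-heuristic scale $\beta^2\asymp1/d$. I know of no earlier limit theorem or power bound for (1) with $d\to\infty$.

### 1.2 New results

Let $\gamma=N(0,I_d)$, and let $\Pi_k$ be the projection in $L^2(\gamma)$ onto polynomials of degree at most $k$. Let $\mathcal P_R$ consist of the laws $P=f\gamma$ with mean $0$, covariance $I$ and
$$\varepsilon:=\|f-1\|_{L^2(\gamma)}\le R .$$
Thus $\varepsilon^2$ is the chi-square divergence from the fitted normal law. The results extend to affine images of these laws by invariance. The alternatives of order at most $k$ are
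$$\mathcal A_k(r)=\{P\in\mathcal P_R:\ \varepsilon\ge r,\ \ \|\Pi_k(f-1)\|_{L^2(\gamma)}\ge\theta\varepsilon\}.$$

**Theorem 1 (optimal smoothing).** Fix $k\ge3$, $R>0$ and $\theta,\alpha,\nu\in(0,1)$. There are positive constants $c,C,r_0,g_0$, depending only on these, such that the following hold for all $d>k$.

(a) If $r\le r_0$ and $nr^2\le c\,d^{k/2}$, every level-$\alpha$ test of normality has power at most $\alpha+\nu$ at some $P\in\mathcal A_k(r)$.

(b) If $n\ge d^2$, $g\le g_0$ and $nr^2\ge Cg^{-k}d^{k/2}$, the BHEP test has power at least $1-\nu$ throughout $\mathcal A_k(r)$.

(c) Fix $d$ and $\beta$, and put $\bar g=\min(g,\sqrt d)$. If $n\to\infty$ and $nr^2\le c\,d^{k/2}\max(\bar g^{\,3-k},\bar g)$, the minimal power of the BHEP test over $\mathcal A_k(r)$ has upper limit at most $\alpha+\nu$.

Hence a small constant multiple of $d^{-1/4}$ is a minimax rate-optimal choice of $\beta$. For fixed $r\le r_0$ and $k\ge4$, the sample complexity of testing normality is $\Theta(d^{k/2})$, and the BHEP test attains it. The single choice $g=1/\log d$ is optimal up to logarithms for every $k$ and $\theta$.

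Conversely, for $k\ge4$, a rule $\beta=\beta(d)$ can be rate-optimal for all $n\ge d^2$ only if $\beta\asymp d^{-1/4}$. The median heuristic loses a factor of at least order $d^{(k-3)/2}$.

To describe the distribution of $T$, put
$$\kappa(x,y)=a\,e^{-b|x-y|^2/2}=\langle\Phi(x),\Phi(y)\rangle,$$
where $\Phi$ is a feature map into a real Hilbert space $\mathcal H$. Define
$$\xi=\Phi-\textstyle\int\Phi\,d\gamma,\qquad \ell=\Pi_2\xi,\qquad \chi=\xi-\ell,\qquad K_*(x,y)=\langle\chi(x),\chi(y)\rangle,$$
$$\delta=\textstyle\int\xi\,dP=\int\chi\,dP,\qquad \Delta=\|\delta\|.$$
Let $\mathcal Z$ be centered Gaussian in $\mathcal H$ with the covariance of $\chi(X)$, $X\sim\gamma$. Then $aT_\infty$ has the law of $\|\mathcal Z\|^2$; see [3] and the projection formula in [6]. Put
$$Z_n=a(T-\mathbb ET_\infty),\qquad Z_\infty=a(T_\infty-\mathbb ET_\infty),\qquad\sigma^2=\operatorname{Var}Z_\infty,$$
and let $d_K$ denote Kolmogorov distance.

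**Theorem 2 (spectral calibration).**

(a) For every $\Gamma$ there are $C,d_0$ such that, under normality,
$$d_K(T,T_\infty)\le C(d^2/n)^{1/14}\qquad(d\ge d_0,\ n\ge d^2,\ 0<g\le\Gamma).$$

(b) Assume normality, $d\to\infty$, $n\ge d^2$ and $g\to g_*\in(0,\infty)$. If $d^2/n\to0$, then
$$Z_n\Rightarrow\lambda(N_1^2-1)+(\sigma_*^2-2\lambda^2)^{1/2}N_2,$$
where $N_1,N_2$ are independent standard normal variables, $\lambda=e^{g_*^2/2}-1-g_*^2/2$, and
$$\sigma_*^2=2e^{2g_*^2}-2e^{g_*^2/2}(2+3g_*^2+g_*^4)+2+4g_*^2+\tfrac32g_*^4 .$$
If instead $d^2/n\to t_*>0$, then $\mathbb EZ_n\to\frac7{16}g_*^4t_*$ and $\liminf d_K(T,T_\infty)>0$.

(c) Let $d\ge3$, possibly fixed, let $d^2/n\to0$, and let $g$ stay in a compact subset of $(0,\infty)$. Along alternatives in $\mathcal P_R$ with $\varepsilon\to0$ and $n\Delta^2$ bounded,
$$d_K\big(aT,\ \|\mathcal Z+\sqrt n\,\delta\|^2\big)\to0 .$$

For the last result, let
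$$V\sim(n-1)\,\mathrm{Beta}\big(\tfrac d2,\tfrac{n-1-d}2\big),$$
and let $v_n$ be its $1/n$-quantile. Put $h=\{\log n/(d(1-d/n))\}^{1/2}$, $A_n=1+n/a-T$, and
$$\Xi_n=-h\Big\{\frac2{b'}\log\frac{(1+b)^{d/2}A_n}2+v_n\Big\},$$
with $\Xi_n=+\infty$ if $A_n\le0$. This is a nondecreasing function of $T$.

**Theorem 3 (collapse).** Let $n\to\infty$, $\limsup d/n<1$ and $b'^2d/\log n\to\infty$. For fixed $\beta$ or $\beta_{\rm HZ}$, the last condition is $d/\log n\to\infty$.

(a) Under normality, $\Xi_n=h(\min_j|Y_j|^2-v_n)+o_P(1)$ and $\mathbb P(\Xi_n>x)\to\exp(-e^x)$.

(b) Under normality, no deterministic shift and rescaling of $T$ has a nondegenerate limit law.

(c) If also $n\ge d^2$, the power tends to $\alpha$ along every sequence in $\mathcal P_R$ for which $|X|^2\sim\chi^2_d$.

For the usual smoothing parameters, this answers the question of [9] negatively for $T$, including when $d/n$ has a limit in $(0,1)$. A logarithm is needed.

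As an example, take $f=1+\operatorname{sign}(x_1x_2x_3x_4)$, so that half of the space contains no data. With $\beta\asymp d^{-1/4}$ this is detected from $O(d^2)$ observations. With $\beta_{\rm HZ}$ the power tends to $\alpha$ throughout $d^2\le n\le e^{o(d)}$.

**Scope.** The power results assume bounded chi-square divergence. I do not determine the null law for bounded $g$ with $n\ll d^2$, or in the window $1\ll b'^2d\lesssim\log n$.

The main step is the following expansion. It removes the effect of estimating about $d^2/2$ parameters, and needs no smoothness of $f$.

**Proposition 4.** Uniformly over $d\ge3$, $n\ge d^2$, $g\le\Gamma$ and $P\in\mathcal P_R$,
$$Z_n=U_n+O_P(\mathcal E),\qquad U_n=\frac1n\sum_{i\ne j}K_*(X_i,X_j),\qquad \mathcal E=\Big(\frac d{\sqrt n}+\varepsilon\Big)(1+\sqrt n\Delta).$$
If $P=\gamma$, then $\|Z_n-U_n\|_{L^2}\le C_\Gamma\, d/\sqrt n$.

## 2. Preliminaries

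In Sections 2 and 3 the assumptions of Proposition 4 hold, and constants depend only on $\Gamma$ and $R$. Put
$$m=n-2,\qquad\tau=d/n,\qquad\eta=\sqrt\tau,\qquad\mu=d\,n^{-3/2}=\eta^3/\sqrt d=\eta^2/\sqrt n .$$
The condition $n\ge d^2$ gives $\sqrt d\,\eta\le1$ and $\eta^4\le\mu$.

We write $x,y$ for $X_1,X_2$. The notation $W=O(s)$ means $\|W\|_{L^p}\le C_ps$ for every finite $p$, when $x,y$ have law $\gamma$ and $X_3,\dots,X_n$ have law $P$. By Cauchy–Schwarz the same bounds then hold when $x,y$ have law $P$. The notation $O_2(s)$ denotes an $L^2$ bound under $P$.

**(P1) Polynomials.** Put $\tilde x=(1,x)$, with coordinates $0,\dots,d$. For a $(d+1)\times(d+1)$ matrix $A$, let $[A]$ be the $2\times2$ matrix $(\tilde X_i^\top A\tilde X_j)_{i,j\le2}$. For deterministic $A$,
$$[A]-(\operatorname{tr}A)I=O(\|A\|_F),\qquad\text{hence}\qquad[A]=O(\sqrt d\,\|A\|_F).$$
Contracting a deterministic tensor $\mathbf T$ of order at most four with vectors from $\{\tilde x,\tilde y\}$ gives $O(d\|\mathbf T\|_F)$. These bounds follow from Wick's formula and hypercontractivity, since each partial trace multiplies the Frobenius norm by at most $\sqrt d$.

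**(P2) The sample covariance.** Put
$$e_l=\tilde X_l\tilde X_l^\top-I,\qquad E=\frac1m\sum_{l\ge3}e_l .$$
Then $E_{00}=0$, and $[e_l]=O(d)$ and $[e_l^2]=O(d^2)$ for $l\ge3$. By (P1), $e_l$ has a bounded covariance operator. So a linear functional of $E$ with Frobenius norm $s$ is $O_2(s/\sqrt n)$, and $\langle\mathbf T,e_3\otimes e_4\rangle=O_2(\|\mathbf T\|_F)$.

By Cauchy–Schwarz, $\tilde X_l$ is uniformly subgaussian. The covariance bound [13, Theorem 5.39] therefore gives
$$\|E\|_{\rm op}=O(\eta),\qquad\mathbb P(\|E\|_{\rm op}>1/2)\le Ce^{-cn}.$$

**(P3) Sums.** Suppose each $W_I$ is a sum of functions of at most $q$ observations, and integrates to zero in $X_i$ for every $i\in I$. Here the $I$ are distinct index sets. Then
$$\mathbb E\Big(\sum_IW_I\Big)^2\le2^q\sum_I\mathbb EW_I^2 .$$
Indeed, each Hoeffding component receives contributions from at most $2^q$ sets $I$. We also use the standard fact that a completely degenerate $j$-variable kernel of size $O(s)$, summed over distinct indices, gives $O(n^{j/2}s)$ [14].

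**(P4) The kernel.** Gaussian integration gives $\iint\kappa^p\,d\gamma\,d\gamma\le e^{p^2g^2}$. Put
$$w(x)=\int\kappa(x,y)\,d\gamma(y)=a(1+b)^{-d/2}e^{-b'|x|^2/2},$$
$$K(x,y)=\langle\xi(x),\xi(y)\rangle=\kappa(x,y)-w(x)-w(y)+1 .$$
By hypercontractivity, $\Pi_2$ is bounded on $L^p(\gamma)$, $p\ge2$, uniformly in $d$. Hence $\kappa$, $w$, $K_*$ and $\langle\ell(x),\ell(y)\rangle$ are $O(1)$.

Hölder's inequality gives $\|\int\phi\,\Phi\,d\gamma\|\lesssim\|\phi\|_{L^p}$ for every $p>1$. By duality,
$$\langle\delta,\Phi(x)\rangle=O(\Delta),\qquad\langle\delta,\chi(x)\rangle=O(\Delta),\qquad\textstyle\int w\,dP=1+O(\Delta).$$

**(P5) Null residuals.** Under normality, $(Y_i\cdot Y_j/n)_{i,j}$ is a uniformly random rank-$d$ projection in $\mathbf 1^\perp\subset\mathbb R^n$. Thus $|Y_1|^2\sim V$ and $|Y_1-Y_2|^2\sim2nV/(n-1)$. Multiplying $V$ by an independent $\chi^2_{n-1}/(n-1)$ gives a $\chi^2_d$ variable. By Jensen's inequality, $\mathbb Ee^{tV}\le\mathbb Ee^{t\chi^2_d}$ for all real $t$. In particular, $\kappa(Y_1,Y_2)$ and $w(Y_1)$ are $O(1)$ under normality.

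## 3. Proof of Proposition 4

From (1),
$$a(T-1)=\frac1n\sum_{i\ne j}K(Y_i,Y_j)-\frac2n\sum_iw(Y_i)+1. \tag{2}$$
We expand each $K(Y_i,Y_j)$ to accuracy $\mu$. This suffices because $n\mu=d/\sqrt n$. We may assume $n$ is large, since the claim is trivial for bounded $n$.

### Step 1. The Gram matrix

Put $G=(1+Y_i\cdot Y_j)_{i,j\le2}$, $G^0=[I]$ and $J^0=G^0-dI=O(\sqrt d)$. Let $c_n=(n-d)/m=1-\tau+O(1/n)$, and define
$$D=-[E],\qquad H=[E^2-\tau I],\qquad Q=dJ^0+(J^0)^2,$$
$$B=c_n(I-E+E^2-E^3+E^4)-I+E .$$
We first claim
$$\operatorname{tr}E=O(\eta),\qquad\operatorname{tr}E^2=d\tau+O(\sqrt d\,\eta^2),\qquad\operatorname{tr}E^3=O(\sqrt d\,\eta^3).$$
The first two follow from (P3) and the bounds $\operatorname{tr}e_3=O(\sqrt d)$, $\operatorname{tr}e_3^2=d^2+O(d^{3/2})$ and $\operatorname{tr}e_3e_4=O(d)$.

For the third, $\operatorname{tr}e_3e_4e_5$ is the completely centered product of three inner products, so it is $O(d^{3/2})$. Also $\operatorname{tr}e_3^2e_4=O(d^2)$ is centered in $X_4$, and $\operatorname{tr}e_3^3=O(d^3)$. The total is $n^{-3}O(n^{3/2}d^{3/2}+n^{3/2}d^2+nd^3)=O(\sqrt d\,\eta^3)$.

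Together with (P1) and $\|E\|_{\rm op}=O(\eta)$, these give
$$\begin{gathered}D=O(\sqrt d\,\eta),\qquad H,\ Q/n=O(\sqrt d\,\eta^2),\qquad[B]=H+O(\eta^2),\\ \|B\|_{\rm op}+|\operatorname{tr}B|/\sqrt d=O(\eta^2).\end{gathered} \tag{3}$$

We have $G=[(n^{-1}\sum_{l\ge1}\tilde X_l\tilde X_l^\top)^{-1}]$. On the event $\|E\|_{\rm op}\le1/2$, put $M=c_n[(I+E)^{-1}]$ and $J=M-dI$. Woodbury's identity gives
$$G=M(I+J/n)^{-1}=M-(dJ+J^2)/n+GJ^2/n^2,\qquad\|G\|\le2\|M\|.$$
Also $M=G^0+D+[B]+O(d\eta^5)$. Substituting, we obtain
$$G=G^0+(1-\tau)D+[B]-Q/n+O(\eta^3). \tag{4}$$
The complementary event does not affect (4), since it is exponentially unlikely and $|G_{ij}|\le n$. Note that (4) does not involve $\beta$.

### Step 2. Taylor expansion

Write $K(Y_1,Y_2)=F(G)$, so that $K(x,y)=F(G^0)$. Each nonconstant term of $F$ is, up to sign, the exponential of an affine function of $G$ with slope $O(b)$. The derivatives of $F$ at $G^0$ therefore satisfy
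$$F^{(j)}=O(d^{-j/2}). \tag{5}$$
On the segment from $G^0$ to $G$, each exponential is at most the sum of its endpoint values. By (3) and (4),
$$|K(Y_1,Y_2)-K(x,y)-\psi|\le O(\mu)\{1+\kappa(Y_1,Y_2)+w(Y_1)+w(Y_2)\},$$
where
$$\psi=F'\big((1-\tau)D+[B]-Q/n\big)+\tfrac12F''(D,D)+F''(D,H-Q/n)+\tfrac16F'''(D,D,D).$$

Under normality the factor in braces is $O(1)$, by (P5). In general, $b(G-G^0)=O(n^{-1/4})$. By Markov's inequality, its entries are at most $1$ in absolute value for all pairs of observations, outside an event of probability $O(1/n)$. The factor in braces is then at most a constant times its value at $(x,y)$.

So the remainders contribute $O_P(d/\sqrt n)$ to (2). In the same way, $n^{-1}\sum_iw(Y_i)=1+O_P(\eta+\Delta)$. Under normality both bounds hold in $L^2$.

Given $X_3,\dots,X_n$, take the Hoeffding decomposition under $P\otimes P$:
$$\psi=\psi_0+\psi_1(x)+\psi_1(y)+\psi_2(x,y).$$
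Since $\psi_2=O(\eta)$, its total contribution to (2) is $O_2(\eta)$, by (P3).

### Step 3. The term $\psi_1$

Let $A$ be symmetric, with blocks $A_{00}\in\mathbb R$, $A_{\cdot0}\in\mathbb R^d$ and $A_{\cdot\cdot}\in\mathbb R^{d\times d}$. Put $v_A(x)=\frac12A_{\cdot\cdot}x+A_{\cdot0}$ and $\partial_A=v_A\cdot\nabla$. Moving $x$ and $y$ along $v_A$ changes $G^0_{ij}$ at rate $[A]_{ij}-A_{00}$. Hence
$$F'([A])=\langle\partial_A\Phi(x),\xi(y)\rangle+\langle\xi(x),\partial_A\Phi(y)\rangle+\tfrac12b'A_{00}\{w(x)+w(y)\}. \tag{6}$$
Gaussian integration by parts gives $\int\partial_{e_l}\Phi\,d\gamma=\ell(X_l)$, so
$$\int\partial_E\Phi\,d\gamma=\zeta:=\frac1m\sum_{l\ge3}\ell(X_l).$$

Now $\psi=F'(D)+O(\eta^2)$, and (6) gives $\int F'(D)\,d\gamma(y)=-\langle\xi(x),\zeta\rangle$. It remains to integrate $F'(D)$ against $(f(y)-1)\,d\gamma(y)$.

The $D_{11}$ term gives $-\frac b2\langle\delta,\Phi(x)\rangle D_{11}=O(\eta\Delta)$. For fixed $x$, the $D_{12}$ and $D_{22}$ terms give a linear functional of $E$. By Hölder's inequality its norm is at most
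$$C\varepsilon b\,(|\tilde x|+\sqrt d)\,(1+\|\kappa(x,\cdot)\|_{L^4(\gamma)})=O(\varepsilon).$$
Using (P2) and centering, we get
$$\psi_1(x)=-\langle\xi(x)-\delta,\zeta\rangle+O_2(\mathcal E/\sqrt n). \tag{7}$$
The error is centered in $x$. Summing over the first index by (P3) and averaging over the second shows that it contributes $O_2(\mathcal E)$ to (2).

### Step 4. The term $\psi_0$

Write $\mathsf I_PW=\iint W\,dP(x)\,dP(y)$. We show that
$$\psi_0=\frac{c_*}n-2\langle\delta,\zeta\rangle+\|\zeta\|^2-\mathbb E\|\zeta\|^2+O_2(\mathcal E/n), \tag{8}$$
where $c_*=O(d)$ depends only on $d$ and $b$. Put $z=x-y$.

**(i) The terms $F'(D)$ and $F'([B])$.** We have
$$\langle\partial_A\Phi(x),\partial_A\Phi(y)\rangle=\kappa\,\{b\,v_A(x)\cdot v_A(y)-b^2(z\cdot v_A(x))(z\cdot v_A(y))\}.$$
So (P1) gives, for $\phi\in L^2(\gamma)$,
$$\Big\|\int\phi\,\partial_A\Phi\,d\gamma\Big\|\lesssim\|\phi\|_2\big(\|A\|_{\rm op}+|\operatorname{tr}A|/\sqrt d\big)\lesssim\|\phi\|_2\|A\|_F .$$
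Take $\phi=f-1$. By (6) and (P2),
$$\mathsf I_PF'(D)=-2\langle\delta,\zeta\rangle+O_2(\varepsilon\Delta/\sqrt n).$$
Taking $\phi=f$ shows that $\tau\,\mathsf I_PF'(D)=O(\tau\Delta)$. It also shows, by (3), that
$$\mathsf I_PF'([B])=b'B_{00}+O(\tau\Delta)=b'|E_{\cdot0}|^2-b'(d-2)/n+O(\mu+\tau\Delta).$$

**(ii) The third-order terms are $O_2(\mu)$.** Pointwise they are only $O(\eta^3)$, so integration must gain a factor $\sqrt d$.

Each is a bounded sum of terms $\mathsf I_P(\phi\,W[E]_{ij})$. Here $\phi=O(1/d)$ depends only on $(x,y)$, and $W=O(\sqrt d\,\eta^2)$ is an entry of $H$, an entry of $Q/n$, or $d^{-1/2}$ times a product of two entries of $D$. Let $E^l$ and $W^l$ be obtained by replacing $e_l$ with $0$. The proof of (3) also gives $W^l=O(\sqrt d\,\eta^2)$. Split the term as
$$\frac1m\sum_l\mathsf I_P\big(\phi\,W^l[e_l]_{ij}\big)+\frac1m\sum_l\mathsf I_P\big(\phi\,(W-W^l)[e_l]_{ij}\big). \tag{9}$$

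In the first sum, the $l$th summand is a linear functional of $e_l$ whose coefficients do not involve $X_l$. By (P1) and Hölder's inequality its norm is $O(d^{-1}\cdot\sqrt d\,\eta^2\cdot\sqrt d)=O(\eta^2)$. By (P2) and (P3), the first part of (9) is $O_2(\eta^2/\sqrt n)=O_2(\mu)$.

For the second sum, expand
$$W-W^l=m^{-1}L_l(E^l)+O(d^2/n^2).$$
Here $L_l(A)$ is, respectively, an entry of $[e_lA+Ae_l]$, zero, or a sum of two products of entries of $d^{-1/2}[e_l]$ and $[A]$. In every case
$$\sup_{\|A\|_F\le1}\|L_l(A)\|_{L^4(\gamma\otimes\gamma)}=O(d).$$
In the first case this follows from $[e_lA]_{ij}=(\tilde X_i\cdot\tilde X_l)(\tilde X_l^\top A\tilde X_j)-[A]_{ij}$.

Since $\phi\,[e_l]_{ij}=O(1)$, the integral $\mathsf I_P(\phi\,L_l(E^l)[e_l]_{ij})$ is, given $X_l$, a linear functional of $E^l$ of norm $O(d)$. The second part of (9) is therefore $O_2(dn^{-3/2}+d^2n^{-2})=O_2(\mu)$.

**(iii) The quadratic term.** Put
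$$q_P(E)=\tfrac12\mathsf I_PF''(D,D)+b'|E_{\cdot0}|^2 .$$
Compare coefficients of $t^2$ in
$$\Big\|\int\xi(x-tv_E(x))\,d\gamma\Big\|^2=\mathsf I_\gamma K\big(x-tv_E(x),\,y-tv_E(y)\big).$$
The Gram matrix on the right is $G^0+tD+t^2[A]$, with $A_{00}=|E_{\cdot0}|^2$. By (6), $q_\gamma(E)=\|\zeta\|^2$. In the same way, $\|\ell(X_l)\|^2=q_\gamma(e_l)=O(d)$.

Write $q_P(E)-q_\gamma(E)=\langle\mathbf T,E\otimes E\rangle$. Since $\|f\otimes f-1\|_2\lesssim\varepsilon$, (5) and the tensor bound in (P1) give $\|\mathbf T\|_F\lesssim\varepsilon$. The terms $e_l\otimes e_{l'}$ with $l\ne l'$ thus contribute $O_2(\varepsilon/n)$. The terms with $l=l'$ are independent and of size $O(d/n^2)$, so their centered sum is $O_2(\mu)$. Hence
$$q_P(E)=\mathbb Eq_P(E)+\|\zeta\|^2-\mathbb E\|\zeta\|^2+O_2(\mu+\varepsilon/n).$$

**(iv) The deterministic part.** Since $\mathbb Eq_P(E)=m^{-1}\mathbb Eq_P(e_3)$, it remains to show that
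$$\Lambda_P:=\mathsf I_P\big\{\tfrac12\mathbb E_{X_3}F''([e_3],[e_3])-F'(Q)\big\}=\Lambda_\gamma+O(d\Delta+\varepsilon). \tag{10}$$
Then (8) holds with $c_*=\Lambda_\gamma+2b'=O(d)$.

Explicitly,
$$F''([e_3],[e_3])=\tfrac14b^2\kappa\,\{(z\cdot X_3)^2-|z|^2\}^2-\tfrac14b'^2\{w(x)[e_3]_{11}^2+w(y)[e_3]_{22}^2\}.$$
For Gaussian $X_3$, the three squares have means $2|z|^4$, $2|x|^4+4|x|^2$ and $2|y|^4+4|y|^2$. For $X_3\sim P$, they change by contractions of the third and fourth cumulant tensors of $P$. These tensors are Hermite coefficients of $f-1$, so their norms are $O(\varepsilon)$. By (P1), the effect on $\Lambda_P$ is $O(b^2d\varepsilon)=O(\varepsilon)$.

We may also drop any term of the integrand that is $O(1)$, since its integrals under $P\otimes P$ and $\gamma\otimes\gamma$ differ by $O(\varepsilon)$. Put $t=|y|^2-d$ and $s=x\cdot y$, both $O(\sqrt d)$. Using symmetry in $x$ and $y$, the integrand reduces to
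$$b^2\kappa\,(d^2+2dt-2ds)-\tfrac12b'^2w(y)(d^2+2dt)+b\Big(\kappa-\frac{w(y)}{1+b}\Big)(dt+d+t^2+s^2)-b\kappa\,(ds+d+2st).$$
If $b<1/d$, we also drop the terms containing $bs^2$, which are then $O(1)$. Every remaining term containing $\kappa$ has the form $\kappa\,(bs)^j\phi(y)$, with $j\le2$ and $\phi=O(d)$.

Define
$$\Phi_j(y)=\partial_u^j\big\{\Phi(uy)\,e^{b(u^2-1)|y|^2/2}\big\}\big|_{u=1}.$$
Then $\langle\Phi(x),\Phi_j(y)\rangle=\kappa\,(bs)^j$. Moreover $\langle\Phi_j(x),\Phi_j(y)\rangle$ is $\kappa$ times a fixed polynomial in $bs$, hence $O(1)$. Changing the law of $x$ from $P$ to $\gamma$ therefore costs
$$\Big|\Big\langle\delta,\int\phi\,\Phi_j\,dP\Big\rangle\Big|\lesssim d\Delta .$$
The term $w(y)s^2$ is unchanged, because $P$ has covariance $I$.

With $\varsigma=bb'(d+t)$, the integrals $\int\kappa\,(bs)^j\,d\gamma(x)$ for $j=0,1,2$ are $w(y)$, $w(y)\varsigma$ and $w(y)(\varsigma+\varsigma^2)$. The integrand becomes
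$$w(y)(c_0+c_1t+c_2t^2),\qquad c_0=O(d),\quad c_1=O(b^2d),\quad c_2=O(b^2).$$
The last term is $O(1)$. The first two are a combination of $w$ and $w\varsigma$ with coefficients $O(d)$. These two functions equal $\langle\Phi(y),\int\Phi_j\,d\gamma\rangle$ for $j=0,1$, so their means under $P$ and $\gamma$ differ by $O(\Delta)$. This proves (10), and hence (8).

### Step 5. Summation

Let $\zeta_{ij}=m^{-1}\sum_{l\ne i,j}\ell(X_l)$. By (2), (7) and (8), $Z_n$ equals
$$\frac1n\sum_{i\ne j}\Big\{\langle\xi(X_i),\xi(X_j)\rangle-\langle\xi(X_i)+\xi(X_j),\zeta_{ij}\rangle+\|\zeta_{ij}\|^2-\mathbb E\|\zeta_{ij}\|^2\Big\},$$
up to a constant $c'(d,b)$ and an admissible error. The middle terms sum exactly to $-2\sum_{i\ne l}\langle\xi(X_i),\ell(X_l)\rangle$.

The centered diagonal part of $\|\zeta_{ij}\|^2$ is $O_2(\mu)$. Its off-diagonal parts sum to $\frac{n-3}{n-2}\sum_{l\ne l'}\langle\ell(X_l),\ell(X_{l'})\rangle$, and this last sum is $O_2(n)$. Hence
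$$Z_n=c'(d,b)+U_n+O_P(\mathcal E),$$
with an $L^2$ error when $P=\gamma$.

Finally, fix $d$ and $b$, take $P=\gamma$, and let $n\to\infty$. Both $Z_n$ and $U_n$ converge in law to $Z_\infty$, by [3] and the limit theorem for degenerate $U$-statistics. So $c'(d,b)=0$. ∎

## 4. Proof of Theorem 2

We use Mehler's diagonalization in the parametrization of [5]; see also [6]. Define $\rho\in(0,1)$ by $b=\rho/(1-\rho)^2$, so that $\rho\asymp\min(b,1)$. Consider the unitary group on $L^2(\gamma)$
$$\mathcal U_tp(x)=e^{td/2}e^{-(e^{2t}-1)|x|^2/4}p(e^tx),$$
and put $\mathcal U=\mathcal U_{\operatorname{artanh}\rho}$. The operator with kernel $\kappa$ has eigenfunctions $\mathcal Uh_I$, where $h_I$ are the orthonormal Hermite polynomials. Its eigenvalues are $\lambda_0\rho^{|I|}$, and $\lambda_0\ge\iint\kappa\,d\gamma\,d\gamma=1$.

If $I\in\{0,1\}^d$ and $|I|=j\ge3$, then $\mathcal Uh_I$ is orthogonal to quadratic polynomials by parity. It is therefore an eigenfunction of $K_*$, and
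$$\sigma^2\ge2\binom dj\lambda_0^2\rho^{2j}\qquad(j\ge3). \tag{11}$$
In particular, $\sigma\gtrsim g^3$ when $g\le\Gamma$.

We also use the Carbery–Wright inequality [15]: a Gaussian polynomial of degree two and variance at least $\sigma^2$ falls in any interval of length $t\sigma$ with probability at most $C\sqrt t$.

**(a)** To obtain uniformity as $g\to0$, we take $b$ complex.

For $P=\gamma$ we have $\delta=0$ and $\varepsilon=0$. The proof of Proposition 4 then uses only two kinds of information about the kernel:

- the moment bounds in (P4), (P5) and (5);
- identities between Gaussian integrals of $\kappa$ against polynomials. Every inner product in $\mathcal H$ that is needed is such an expression.

The identities, including $c'(d,b)=0$, extend analytically in $b$. Only finitely many moments are used, and their bounds hold in absolute value for complex $|b|\le\Gamma/\sqrt d$ once $d\ge d_0$. So $\|Z_n-U_n\|_2\lesssim d/\sqrt n$ and $\|K_*\|_4\lesssim1$ on this disc.

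The coefficients of $1,b,b^2$ in $\kappa$ have total degree at most four in $(x,y)$. Each of their monomials has degree at most two in $x$ or in $y$. Hence $K_*$ vanishes to third order at $b=0$.

The residuals have the same first two moments as $\gamma$, so $aT=n^{-1}\sum_{i,j}K_*(Y_i,Y_j)$. Also $a\mathbb ET_\infty=\int K_*(x,x)\,d\gamma$. Thus $Z_n-U_n$ vanishes to third order as well. The maximum principle, applied after division by $b^3$, gives
$$\|Z_n-U_n\|_2\lesssim g^3d/\sqrt n\lesssim\sigma d/\sqrt n,\qquad\|K_*\|_4\lesssim g^3\lesssim\sigma .$$

Next apply Lindeberg's method, as in [16]. Replace the $\chi(X_i)$ in $U_n$, one at a time, by independent copies $\mathcal Z_i$ of $\mathcal Z$. The statistic is affine in each argument. Its linear part has $L^4$ norm at most $C\|K_*\|_4/\sqrt n$, by (P3) applied conditionally. The first two moments match at each replacement.

The fully Gaussian statistic is
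$$\Big\|n^{-1/2}\sum_i\mathcal Z_i\Big\|^2-\frac1n\sum_i\|\mathcal Z_i\|^2,$$
which is within $\sigma/\sqrt n$ in $L^2$ of a copy of $Z_\infty$. For smooth $\varphi$, therefore,
$$|\mathbb E\varphi(Z_n/\sigma)-\mathbb E\varphi(Z_\infty/\sigma)|\lesssim(\|\varphi'\|_\infty+\|\varphi'''\|_\infty)\,d/\sqrt n .$$
Smoothing indicators at scale $t\le1$ gives $d_K\lesssim\sqrt t+t^{-3}d/\sqrt n$. Take $t=(d/\sqrt n)^{2/7}$.

**(c)** Write $\chi_i=\chi(X_i)-\delta$. Then
$$U_n=(n-1)\Delta^2+\frac{2(n-1)}n\sum_i\langle\delta,\chi_i\rangle+\frac1n\sum_{i\ne j}\langle\chi_i,\chi_j\rangle. \tag{12}$$
Couple $X_i$ with $X_i'\sim\gamma$ so that $\mathbb P(X_i\ne X_i')\le\varepsilon$. By (P3), (P4) and Hölder's inequality, replacing $\chi_i$ by $\chi(X_i')$ changes (12) by $O_2(\varepsilon^{1/4}(1+\sqrt n\Delta))=o(1)$.

The Lindeberg argument now applies, since each extra linear term is $O(\Delta)=O(n^{-1/2})$. Proposition 4 and Carbery–Wright complete the proof.

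**(b)** The variance formula of [3, 4], with $\omega=(1+b)(1+3b)$, is
$$\begin{aligned}\operatorname{Var}T_\infty={}&2(1+4b)^{-d/2}+\frac2{a^2}\Big[1+\frac{2db^2}{(1+2b)^2}+\frac{3d(d+2)b^4}{4(1+2b)^4}\Big]\\&-4\omega^{-d/2}\Big[1+\frac{3db^2}{2\omega}+\frac{d(d+2)b^4}{2\omega^2}\Big].\end{aligned}$$
It gives $\sigma\to\sigma_*$.

The operator $K_*$ commutes with rotations. Its nonradial eigenvalues have multiplicity at least $d$, so they are $O(d^{-1/2})$. Moreover,
$$\kappa(x,y)=w(x)w(y)\exp\{b\,x\cdot y-g_*^2/2+o_P(1)\}.$$
By (P4), the rotational average of $\kappa$ in one variable is $w(x)w(y)+o(1)$ in $L^2$. The radial block of $K_*$ is thus asymptotically of rank one, with eigenvalue $\|(I-\Pi_2)w\|_2^2\to\lambda$. All other eigenvalues tend to zero uniformly and produce the normal component. With (a), this proves the limit law.

Now let $d^2/n\to t_*>0$. Put $N=n-1$, let $t\asymp d^{-1/2}$, and set $W=tV$ and $u=(1+2t)^{d/2}e^{-W}$. Take $\Theta\sim\chi^2_N/N$ independent of $V$, so that $W\Theta\sim t\chi^2_d$.

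We have $W(\Theta-1)=O(\eta)$, and the central moments of $\Theta$ of orders $2,3,4$ are $2/N$, $8/N^2$ and $12/N^2+O(N^{-3})$. Expand $e^{-W\Theta}$ to fourth order and $(W\Theta)^2e^{-W\Theta}$ to second order around $\Theta=1$. This gives
$$1=\mathbb E\,u\Big(1+\frac{W^2}N+\frac{W^4}{2N^2}\Big)+o(1/n),\qquad\frac{t^2d(d+2)}{(1+2t)^2}=\mathbb E\,u\Big(W^2+\frac{W^4}N\Big)+o(1).$$
In particular $\mathbb Eu\to1$ and $\mathbb EuW^4\sim(td)^4$. Eliminating $\mathbb EuW^2$,
$$(1+2t)^{d/2}\,\mathbb Ee^{-tV}=1-\frac{t^2d(d+2)}{N(1+2t)^2}+\frac{(td)^4}{2N^2}+o(1/n).$$
Insert this into the expectation of (1), using (P5) with $t=bn/N$ and $t=b'/2$. Compare with the formula [3]
$$a(\mathbb ET_\infty-1)=-1-\frac{db}{1+2b}-\frac{d(d+2)b^2}{2(1+2b)^2}.$$
The result is $\mathbb EZ_n=(\frac12-\frac1{16})(bd)^4/n+o(1)\to\frac7{16}g_*^4t_*$.

By Proposition 4, $Z_n$ is bounded in $L^2$. So is $Z_\infty$, which has mean zero. Their Kolmogorov distance therefore cannot tend to zero along any subsequence. ∎

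## 5. Proof of Theorem 1

**(b)** The generator of $\mathcal U_t$ is $p\mapsto x\cdot\nabla p-\frac12(|x|^2-d)p$. On polynomials of degree at most $k$, its norm is at most $C_k\sqrt d$, by hypercontractivity. Since $\operatorname{artanh}\rho\le b$,
$$\|\mathcal Up-p\|_2\le C_k\,g\,\|p\|_2 .$$
Take $g_0=\min\{1,\theta/(2C_k)\}$, and let $p$ be the unit vector in the direction of $\Pi_k(f-1)$. Then $\langle f-1,\mathcal Up\rangle\ge\theta\varepsilon/2$. The function $\mathcal Up$ lies in the span of eigenfunctions of $\kappa$ with eigenvalue at least $\rho^k$. Hence
$$\Delta^2=\iint\kappa\,(f-1)\otimes(f-1)\,d\gamma\,d\gamma\ge\tfrac14\rho^k\theta^2\varepsilon^2\gtrsim g^kd^{-k/2}r^2 .$$

By Proposition 4, (12) and (P4),
$$Z_n=(n-1)\Delta^2+O_P(1+\sqrt n\Delta)$$
uniformly over $\mathcal P_R$. In particular, the null critical value of $Z_n$ is bounded. So the power exceeds $1-\nu$ once $n\Delta^2$ exceeds a constant.

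**(a)** We use Ingster's second-moment method [17]. Choose $k$ disjoint blocks of $\lfloor d/k\rfloor$ coordinates. The $M=\lfloor d/k\rfloor^k$ monomials containing one coordinate from each block are orthonormal. For a unit vector $s\in\mathbb R^M$, let $p_s$ be their linear combination with coefficients $s$.

Let $\bar p_s$ be $p_s$ clipped to $[-L,L]$. Hypercontractivity gives
$$\|\bar p_s-p_s\|_2\le\|p_s\|_4^2/L\le3^k/L .$$
Choose $L$ so that this is at most $\min(1-\theta,1/2)$. For $r\le r_0=\min\{1/(2L),R/2\}$, put $f_s=1+2r\bar p_s\ge0$.

The function $\bar p_s$ is odd in each of the $k\ge3$ blocks. So $f_s$ is a probability density with mean $0$ and covariance $I$. Also $r\le\varepsilon\le2r$ and $\langle f_s-1,p_s\rangle\ge2r\theta$. Thus $f_s\gamma\in\mathcal A_k(r)$.

Let $s,s'$ be independent and uniform on the sphere. For fixed $s'$, the map $s\mapsto\langle\bar p_s,\bar p_{s'}\rangle$ is odd and $1$-Lipschitz. By concentration on the sphere, the likelihood ratio of the mixture over $s$ has second moment
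$$\mathbb E\big(1+4r^2\langle\bar p_s,\bar p_{s'}\rangle\big)^n\le\mathbb Ee^{4nr^2\langle\bar p_s,\bar p_{s'}\rangle}\le e^{Cn^2r^4/M}.$$
For small $c$, the mixture is within $\nu$ of $\gamma^{\otimes n}$ in total variation. This proves (a).

**(c)** Take $f_s$ with $p_s$ a single monomial. By parity, $f_s-1$ is orthogonal to $\mathcal Uh_I$ for $|I|<k$. Hence $\Delta^2\le4r^2\lambda_0\rho^k$. By (11),
$$\frac{n\Delta^2}\sigma\le C_k\,nr^2d^{-k/2}(\rho\sqrt d)^{k-j}\qquad(j=3\text{ or }j=k+1).$$
Since $\rho\sqrt d\asymp\bar g$, the hypothesis gives $n\Delta^2\le C_kc\,\sigma$.

The covariance of $\mathcal Z$ has norm at most $\sigma$. So $\|\mathcal Z+\sqrt n\delta\|^2-\|\mathcal Z\|^2$ has $L^2$ norm at most $n\Delta^2+2(\sigma n\Delta^2)^{1/2}$. For small $c$ this is an arbitrarily small multiple of $\sigma$, uniformly in $d$ and $\beta$. Theorem 2(c) and Carbery–Wright finish the proof. ∎

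**Remark (hidden non-Gaussian components).** Suppose that, after a rotation, $f$ depends on only $q$ coordinates. Then $\Delta$ can be computed in dimension $q$, because $\kappa$ factorizes. The proof of (b) then needs only $b\sqrt q\le g_0$ and bounded $g$.

So for every fixed $g$, the test detects a fixed hidden component from $O(d^{k/2})$ observations, provided the component has finite chi-square divergence and a nonzero cumulant of order $k\ge4$. This exponent matches the sum-of-squares lower bound for non-Gaussian component analysis [18].

## 6. Proof of Theorem 3

Put $L=\log n$ and $N=n-1$. The hypotheses give $L=o(d)$, $h\asymp\sqrt{L/d}$, and $t_n:=b'/(2h)\to\infty$.

**Pairs are negligible.** By (P5) and a union bound, with probability tending to one,
$$\min_{i\ne j}|Y_i-Y_j|^2\ge2d-C\sqrt{dL}. \tag{13}$$
The off-diagonal part of the first term of (1) is then at most $n\exp(-bd+Cb\sqrt{dL})$. Since $\min_j|Y_j|^2\le d$, the second term of (1) has absolute value at least $e^{-(b+b')d/2}$. As $b-b'=bb'$, their ratio is at most
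$$\exp\big(L-bb'd/2+Cb\sqrt{dL}\big)\to0 .$$
With $W_j=h(|Y_j|^2-v_n)$, it follows that
$$\Xi_n=-t_n^{-1}\log\sum_je^{-t_nW_j}+o_P(1). \tag{14}$$

**The marginal tail.** The density $\pi$ of $V$ is log-concave, with mode $d+O(1)$. Put $s^2=2d(1-d/n)$. Uniformly for $|v-d|\le C\sqrt{dL}$,
$$-(\log\pi)''(v)=\frac{d/2-1}{v^2}+\frac{(N-d)/2-1}{(N-v)^2}=\frac{1+o(1)}{s^2}.$$
Hence $d-v_n\sim s\sqrt{2L}$, and $(\log\pi)'(v_n+x/h)\sim h$ locally uniformly in $x$. Integrating, with concavity supplying domination in the left tail, gives
$$n\,\mathbb P(W_1\le x)\to e^x\qquad\text{and}\qquad n\pi(v_n)\sim h. \tag{15}$$

The distribution function of $V$ is also log-concave. So for large $n$ we have $n\mathbb P(W_1\le x)\le e^{3x/2}$ for all $x\ge0$. Thus $\mathbb E\sum_je^{-2W_j}\mathbf 1\{W_j>-A\}$ is bounded for each $A$, while $\mathbb P(\min_jW_j\le-A)\le e^{-A}+o(1)$. Therefore
$$\sum_je^{-2W_j}=O_P(1). \tag{16}$$

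**Joint tails.** Fix $q$. By (P5), $(|Y_j|^2)_{j\le q}$ has the law of the diagonal of $NU^\top P_0U$. Here $P_0$ is a fixed rank-$d$ projection in $\mathbb R^N$, and $U$ is a rotation-invariant $N\times q$ frame. Its Gram matrix $\Sigma$ has diagonal entries $1$ and off-diagonal entries $-1/N$.

Let $\hat U$ have independent uniform unit columns, and put $\hat\Sigma=\hat U^\top\hat U$. We may take $U=\hat U\Omega$ with $\Omega=\hat\Sigma^{-1/2}\Sigma^{1/2}$. Represent the columns of $\hat U$ as normalized Gaussian vectors. Bernstein's inequality then gives, with probability at least $1-n^{-q-1}$,
$$\|\Omega-I\|\le C\sqrt{L/n},\qquad N\hat U^\top P_0\hat U=d\hat\Sigma+\Psi,\qquad\|\Psi\|\le C\sqrt{dL}.$$

On this event $NU^\top P_0U=d\Sigma+\Omega^\top\Psi\Omega$. Its diagonal differs by at most $CL\sqrt{d/n}=o(1/h)$ from that of $N\hat U^\top P_0\hat U$. The latter diagonal consists of independent copies of $V$. By (15),
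$$n^q\,\mathbb P(W_1\le x,\dots,W_q\le x)\to e^{qx}.$$
By the method of factorial moments, $\#\{j:W_j\le x\}$ is asymptotically Poisson with mean $e^x$. So $W_*=\min_jW_j$ satisfies $\mathbb P(W_*>x)\to\exp(-e^x)$.

Finally,
$$e^{-t_nW_*}\le\sum_je^{-t_nW_j}\le e^{-(t_n-2)W_*}\sum_je^{-2W_j}.$$
With (14) and (16), this gives $\Xi_n=W_*+o_P(1)$ and proves (a).

**(b)** With probability tending to one, $A_n$ is a deterministic positive multiple of $e^{-t_n\Xi_n}$. The limit law of $\Xi_n$ is continuous and $t_n\to\infty$. So the quantiles of $A_n$ satisfy $Q_n(p)/Q_n(p')\to0$ for $p<p'$. For $p_1<p_2<p_3$, therefore,
$$Q_n(p_2)-Q_n(p_1)=o\big(Q_n(p_3)-Q_n(p_2)\big).$$
Any weak limit of affine functions of $A_n$ thus has a constant quantile function.

**(c)** By (3), (4) and a union bound, the entries of $G-G^0$ are, simultaneously over all pairs,
$$O_P(n^{1/8}\sqrt d\,\eta)=o_P(1/h).$$
The bound (13) holds for the $X_i$ under $P$, by Cauchy–Schwarz from the Gaussian case. It therefore holds for the $Y_i$.

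Consequently (14) holds under both $P$ and $\gamma$, with $|X_j|^2$ in place of $|Y_j|^2$. The variables $|X_j|^2$ have the same joint law in the two cases. So $\Xi_n$ has the same continuous limit law under $P$ as under normality, and the power tends to $\alpha$. ∎

## References

1. T. W. Epps and L. B. Pulley. A test for normality based on the empirical characteristic function. *Biometrika* 70 (1983).
2. L. Baringhaus and N. Henze. A consistent test for multivariate normality based on the empirical characteristic function. *Metrika* 35 (1988).
3. N. Henze and B. Zirkler. A class of invariant consistent tests for multivariate normality. *Comm. Statist. Theory Methods* 19 (1990).
4. N. Henze and T. Wagner. A new approach to the BHEP tests for multivariate normality. *J. Multivariate Anal.* 62 (1997).
5. N. Gkoumas, N. Papadatos and S. Trevezas. Hermite spectra and kernel factorization for Gaussian-weighted tests of normality. arXiv:2609.14395.
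6. B. Ebner, D. Edelmann, N. Henze, F. Ouimet and D. Richards. Spectral analysis of Gaussian integral operators arising in BHEP tests. arXiv:2609.28464.
7. B. Ebner and N. Henze. Four-moment approximations and fast $p$-values for BHEP tests of multivariate normality. arXiv:2609.35037.
8. C. Tenreiro. On the choice of the smoothing parameter for the BHEP goodness-of-fit test. *Comput. Statist. Data Anal.* 53 (2009).
9. B. Ebner, N. Henze and D. Strieder. Testing normality in any dimension by Fourier methods in a multivariate Stein equation. arXiv:2007.02596.
10. T. Li and M. Yuan. On the optimality of Gaussian kernel based nonparametric tests against smooth alternatives. arXiv:1909.03302.
11. S. Reddi, A. Ramdas, B. Póczos, A. Singh and L. Wasserman. On the decreasing power of kernel and distance based nonparametric hypothesis tests in high dimensions. arXiv:1406.2083.
12. J. Yan and X. Zhang. Kernel two-sample tests in high dimension: interplay between moment discrepancy and dimension-and-sample orders. arXiv:2201.00073.
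13. R. Vershynin. Introduction to the non-asymptotic analysis of random matrices. arXiv:1011.3027.
14. V. de la Peña and E. Giné. *Decoupling: From Dependence to Independence.* Springer, 1999.
15. A. Carbery and J. Wright. Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$. *Math. Res. Lett.* 8 (2001).
16. K. H. Huang, X. Liu, A. B. Duncan and A. Gandy. A high-dimensional convergence theorem for U-statistics with applications to kernel-based testing. arXiv:2302.05686.
17. Yu. Ingster and I. Suslina. *Nonparametric Goodness-of-Fit Testing under Gaussian Models.* Springer, 2003.
18. I. Diakonikolas, S. Karmalkar, S. Pang and A. Potechin. Sum-of-squares lower bounds for non-Gaussian component analysis. arXiv:2410.21426.
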